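\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Optimal Contention Resolution and Routing with Colliding Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many networks a node may call any address, but simultaneous calls to one address destroy each other. Two standard models of this kind are the radio network with $C$ channels and collision detection, and the completely connected optical computer. In each of them the complexity of the most basic task contains a doubly logarithmic term whose exact order has remained open.

\smallskip
For contention resolution in the radio model, Fineman, Newport and Wang [PODC 2016] achieved $O(\frac{\log n}{\log C}+\log\log n\cdot\log\log\log n)$ rounds, against Newport's lower bound of $\Omega(\frac{\log n}{\log C}+\log\log n)$. For routing an $h$-relation in the optical model, Goldberg, Jerrum, Leighton and Rao [SPAA 1993] achieved $O(h+\log\log n)$ rounds, against the lower bound of $\Omega(h+\sqrt{\log\log n})$ by Goldberg, Jerrum and MacKenzie [SPAA 1994].

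\smallskip
We close both gaps. We adapt the cluster squaring technique of Haeupler and Malkhi to colliding calls and resolve contention in the optimal $O(\frac{\log n}{\log C}+\log\log n)$ rounds. The core of the algorithm is a deterministic leader election. In the optical model knowledge spreads too slowly for squaring. We use this to prove that every algorithm that routes $2$-relations in at most $\frac17\log\log n$ rounds fails with overwhelming probability. The complexity of routing is therefore $\Theta(h+\log\log n)$.
\end{abstract}

\section{Introduction}

Symmetry breaking on a shared medium is one of the oldest topics in distributed computing. Several nodes want to use the same resource, none of them knows who the others are, and attempts made at the same time cancel. If there are many addresses to choose from, a collision also carries information: it tells the sender that somebody else made the same choice. Two models in which this effect has been studied are \emph{multi-channel radio networks} and \emph{optical networks}.

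\smallskip
In a \emph{radio network} an unknown subset of $n$ nodes is activated, and the \emph{contention resolution} problem asks for a round in which one of them transmits alone (see \cite{survey} for a survey). On one channel with collision detection this takes $\Theta(\log\log n)$ rounds in expectation \cite{Willard} and $\Theta(\log n)$ rounds with high probability. On $C$ channels without collision detection it takes $\Theta(\frac{\log^2 n}{C}+\log n)$ rounds \cite{DGKN}. For $C$ channels together with collision detection, Newport \cite{Newport} proved a lower bound of $\Omega(\frac{\log n}{\log C}+\log\log n)$. Fineman, Newport and Wang matched this bound for two active nodes and came close to it in general:

\begin{theorem}[\cite{FNW}]\label{thm:FNW}
With $C$ channels and collision detection, contention resolution can be solved with high probability in $O(\frac{\log n}{\log C}+\log\log n\cdot\log\log\log n)$ rounds.
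\end{theorem}

The \emph{optical} model goes back to Anderson and Miller \cite{AM}. Each of $n$ processors may send one message per round to any other, and a message arrives only if no other message is sent to the same processor. The central task is to route an \emph{$h$-relation}, in which each processor is the source and the destination of at most $h$ packets. Valiant \cite{Valiant} did this in $O(h+\log n)$ rounds. The best upper and lower bounds we know of date from 1993 and 1994:

\begin{theorem}[\cite{GJLR,GJM}]\label{thm:old}
In the optical model a randomized algorithm routes any $h$-relation in $O(h+\log\log n)$ rounds, with high probability if $h\le\log n$. For $h\ge2$ every algorithm needs $\Omega(h+\sqrt{\log\log n})$ rounds in expectation.
\end{theorem}

Haeupler and Malkhi \cite{HM} determined the complexity of a different problem, gossip with direct addressing, in a model without collisions. Their algorithm organizes nodes into clusters that act as one. A cluster of $s$ nodes places $s$ calls per round, so it can recruit about $s$ other clusters and \emph{square} its size. Their matching $\Omega(\log\log n)$ lower bound fixes all random choices in advance and then limits how quickly knowledge can spread.

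\subsection{Our Results}

We bring this approach to models with collisions and close both gaps. For radio networks the lower bound turns out to be the truth:

\begin{theorem}\label{thm:main}
For every $C\ge2$, contention resolution on $C$ channels with collision detection can be solved with high probability in $O(\frac{\log n}{\log C}+\log\log n)$ rounds, using messages of $O(\log n)$ bits.
\end{theorem}

Randomness is used only to give some of the nodes distinct short IDs. The rest is deterministic and works for any number of participants:

\begin{theorem}\label{thm:det}
There are a constant $c$ and a deterministic algorithm that elects a leader among any nonempty set of nodes with distinct $b$-bit IDs, $b\ge2$, in $O(\log b)$ rounds. It uses $2^{cb}$ channels with collision detection and messages of $O(b)$ bits.
\end{theorem}

For IDs from a range of size $N$ this is $O(\log\log N)$ rounds, which is optimal for any number of channels (Lemma~\ref{lem:newport}).

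The algorithm of \cite{FNW} already uses clusters, called coalescing cohorts there. A cohort of size $s$ spends $O(\frac{\log b}{\log s})$ rounds on a search that lets it \emph{double}. Over $s=2,4,8,\dots$ these costs form a harmonic sum, and this sum is the factor $\log\log\log n$. We show that one search of the same cost lets a cluster grow by a factor $s^{\Omega(1)}$. As in \cite{HM}, the sizes then grow doubly exponentially, and the sum becomes geometric. The difficulty is that the clusters to be merged jam each other. We separate them with the polynomial construction behind superimposed codes and Linial's color reduction \cite{KS,Linial}. Squaring of component sizes appeared earlier in other settings, for example in \cite{LPPP}.

Squaring relies on a leader being heard by its whole cluster at once. The optical model does not allow this, and there the upper bound turns out to be the truth:

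\begin{theorem}\label{thm:LB}
For all large $n$ there is a distribution over $2$-relations on which every randomized algorithm in the optical model that uses at most $\frac17\log\log n$ rounds fails with probability at least $1-\exp(-n^{0.4})$. This holds even with messages of unbounded size, shared randomness, and receivers that can tell a collision from silence.
\end{theorem}

When a message carries one packet, $h$ rounds are trivially necessary. So the algorithm of \cite{GJLR} is optimal for every $h\ge2$.

As in \cite{HM}, and in the tradition of \cite{CDR}, the proof starts from a bound on the growth of knowledge. Lower bounds for such machines, including that of \cite{GJM}, usually restrict the input round by round. Our new ingredient is a potential function that lets us revise decisions about earlier rounds. The extremal choice built on it is in the spirit of the spread families of \cite{ALWZ}.

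\paragraph{Organization}
Section~\ref{sec:model} defines the two models. Section~\ref{sec:clusters} implements clusters on radio channels. Section~\ref{sec:det} proves Theorem~\ref{thm:det}, and Section~\ref{sec:rand} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:LB}, which can be read on its own, proves Theorem~\ref{thm:LB}.

\section{The Radio Model and the Optical Model}\label{sec:model}

Both models are synchronous. Logarithms are to base two, and $\log\log n$ is read as at least $1$. \emph{With high probability} means with probability at least $1-n^{-\gamma}$ for an arbitrary fixed $\gamma\ge1$.

\paragraph{The Radio Network}
We use the model of \cite{FNW}. There are $n$ nodes and channels $1,\dots,C$, and the nodes know $n$ and $C$. An unknown nonempty set of nodes is activated in the same round. In each round an active node may choose one channel and transmit or listen on it. Everybody on a channel, including the transmitters, observes \emph{silence} if nobody transmits, the message if one node transmits, and a \emph{collision} otherwise.

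\paragraph{The Contention Resolution Task}
The task is solved in the first round in which exactly one node transmits on channel $1$. Electing a leader therefore suffices. During our algorithms nodes may \emph{retire}, after which they never transmit. The other active nodes are \emph{live}.

\paragraph{The Optical Network}
There are $n$ processors with publicly known addresses. In each round a processor may send one message to one address. A processor observes silence, the message, or a collision, according to whether zero, one, or more messages are sent to it. Each sender learns whether its message was the only one sent to that address.

\paragraph{The Routing Task}
The input of a processor is a list of packets, each marked with its source and destination. In the lower bound we ask only that, after the last round, each destination can name the sources of its packets.

\section{Clusterings}\label{sec:clusters}

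This section describes how groups of radio nodes act as one. Throughout this and the next section the nodes have distinct $b$-bit IDs.

\subsection{Definition and Implementation of Clusterings}

A \emph{clustering of size $s$} partitions the live nodes into \emph{clusters} of exactly $s$ members. The members of a cluster have the \emph{ranks} $1,\dots,s$. The member of rank $1$ is the \emph{leader}, and its ID is the \emph{cluster ID}. Every member knows $s$, its own rank, and the cluster ID.

We refer to channels by tuples. Every tuple will have $O(b)$ bits, so $2^{cb}$ channels suffice for a suitable integer $c\ge1$. A channel whose tuple contains a cluster ID is \emph{private} to that cluster. On a private channel any one member can inform all the others in a single round.

\subsection{Cluster Coordination Primitives}

All clusters run the following primitives at the same time. The parameter $q\ge16$ is a power of two, and we require $q=16$ or $s\ge q^4$. If $q>16$, a cluster uses ranks to assign three disjoint sets of roles. There is a \emph{prober} $(j,i)$ for $0\le j<q$ and $1\le i\le q^2$, a \emph{reporter} $j$ for $0\le j<q$, and a \emph{worker} $(a,a')$ for $1\le a<a'\le q^2$. This takes at most $q^3+q+q^4/2\le s$ members.

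\begin{itemize}
\item ClusterFirst\\
At most $q^2$ bits, not all zero, are held by distinct designated members that are not workers. In three rounds all members learn the position of the first $1$. In the first round the holder of bit $a$ sends it on private channel $a$, where the workers $(a,\cdot)$ listen. In the second round worker $(a,a')$ transmits on private channel $a'$ if bit $a$ is $1$, and the holder of bit $a'$ listens there. Exactly one holder has a $1$ and hears silence. It announces its position in the third round.

\item ClusterProbe($\sigma$)\\
Each cluster supplies strings $\sigma(j,i)$ for $0\le j<q$ and $1\le i\le q^2$, known to all its members. A cluster \emph{wins} $(j,i)$ if no other cluster supplies the same string for $(j,i)$. It is \emph{$j$-isolated} if it wins $(j,i)$ for some $i$. We assume that for some $j$ all clusters are $j$-isolated. In $O(1)$ rounds every live node learns the least such value $j^*$, and the least $i^*$ for which its own cluster wins $(j^*,i^*)$.

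For $q>16$, prober $(j,i)$ transmits on channel $(j,i,\sigma(j,i))$ and sees whether it is alone. If so, it next transmits on private channel $j$, where reporter $j$ listens. The reporter now knows whether its cluster is $j$-isolated. It transmits on the public channel $j$ if the cluster is not, and listens there otherwise. That channel is silent exactly when all clusters are $j$-isolated. ClusterFirst on the reporters gives $j^*$, and ClusterFirst on the probers $(j^*,\cdot)$ gives $i^*$.

For $q=16$, the leader makes the $q^3$ probes and the $q$ public tests one after another and announces the result.

\item ClusterCount($g,x$)\\
Each cluster has a \emph{label} $g$ and an $L$-bit \emph{name} $x$, and the pairs $(g,x)$ are distinct. Clusters with the same label form a \emph{group}. In $2L$ rounds every node learns the number of clusters in its group and the position of its cluster when the group is ordered by name.

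For $k=L,L-1,\dots,0$, call the clusters of a group whose names share the first $k$ bits a \emph{class}. We maintain the two numbers for classes. For $k=L$ both are $1$. A class for $k-1$ consists of two classes for $k$, one of which may be empty. In two rounds, on the channel given by $g$ and the common prefix, the leader of the first cluster of each half sends its count to all nodes of the other half. Silence stands for zero.
\end{itemize}

\section{An $O(\log\log N)$ Round Election Algorithm}\label{sec:det}

In this section we present Algorithm \textsc{Elect} and prove Theorem~\ref{thm:det}.

\subsection{Overview}

The algorithm starts with clusters of size one and works in \emph{stages}. A stage with parameter $q=2^\lambda\approx s^{1/4}$ either elects a leader or multiplies the cluster size by $q$. If the clusters of a group had names of $O(\lambda)$ bits, ClusterCount could line them up in $O(\lambda)$ rounds. The task of Procedure \textsc{ShortenNames} is to turn the $b$-bit IDs into such names while keeping at least one group large.

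It does so by evaluating names as polynomials. If a cluster finds a point at which its value is unique, then the point and the value form a much shorter name. If it finds none, then more than $q$ clusters are in its way. Clusters try this simultaneously among those that share $j$ blocks of their name, for every $j$. At the first $j$ that works for everybody, the blocks before block $j$ become part of the label and define a large group. Block $j$, the point and the value become the new name. In both cases the name shrinks by a factor $q^{\Omega(1)}$ in $O(1)$ rounds.

Once $s\ge b$, a cluster has one member for each bit of its ID. Procedure \textsc{ElectSmallest} then finishes in two rounds, by a method known from simulations between concurrent-write PRAMs \cite{CDHR}.

We need one piece of notation. For $\beta\ge2\lambda$ fix distinct points $z_1,\dots,z_{q^2}$ of the field $\mathbb F_{2^\beta}$. A name $x$ made of $q$ blocks $x_1,\dots,x_q$ of $\beta$ bits defines the polynomial $P_x(z)=\sum_{k=1}^q x_kz^{k-1}$. We let $x_0$ be the zero block.

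\begin{algorithm}[htb!]
\caption{\textsc{Elect}}
\begin{algorithmic}[1]
\State every node forms its own cluster; $s\gets1$
\While{$s<b$} \Comment{one stage}
  \State $\lambda\gets\max\{4,\lfloor\frac14\log s\rfloor\}$; \ $q\gets2^\lambda$
  \State \Call{ShortenNames}{} \Comment{$O(1+\frac{\log b}{\lambda})$ rounds}
  \State \Call{MergeGroups}{} \Comment{$O(\lambda)$ rounds}
\EndWhile
\State \Call{ElectSmallest}{}
\Statex
\Procedure{ShortenNames}{}
\State $g\gets$ empty string; \ $x\gets$ cluster ID; \ $L\gets b$
\Repeat
  \State $\beta\gets\max\{\lceil L/q\rceil,2\lambda\}$; pad $x$ with zeros to $q$ blocks of $\beta$ bits
  \State $(j^*,i^*)\gets$ ClusterProbe($\sigma$), where $\sigma(j,i)=(g,x_1,\dots,x_j,P_x(z_i))$
  \State append $x_1,\dots,x_{j^*-1}$ to $g$ \Comment{nothing if $j^*\le1$}
  \State $x\gets(x_{j^*},i^*,P_x(z_{i^*}))$; \ $L\gets2\beta+2\lambda$
\Until{$L=6\lambda$}
\EndProcedure
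\Statex
\Procedure{MergeGroups}{}
\State ClusterCount($g,x$)
\If{$g$ is empty} elect the leader of the first cluster and stop \EndIf
\State groups with fewer than $q$ clusters retire
\State in every other group the first $q$ clusters merge and the rest retire; \ $s\gets qs$
\EndProcedure
\Statex
\Procedure{ElectSmallest}{}
\State member $j\le b$ goes to channel $(j,\text{first $j-1$ bits of the cluster ID})$
\State there it transmits if bit $j$ of the cluster ID is $0$, and listens otherwise
\State listeners that did not hear silence transmit on a private channel; all others listen to it
\State the leader of a cluster whose private channel is silent is elected
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness Proof}

The choice of $\lambda$ gives $q=16$ or $s\ge q^4$, as the primitives require. Since all clusters learn the same $j^*$, all labels have the same length at all times.

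\begin{lemma}\label{lem:invariant}
Before and after every iteration of \textsc{ShortenNames} the following hold.
\begin{enumerate}
\item The pairs $(g,x)$ of the clusters are distinct.
\item If the labels are not empty, then some group has more than $q$ clusters.
\end{enumerate}
Moreover, the assumption of ClusterProbe is satisfied in every iteration.
\end{lemma}

\begin{proof}
Both statements hold initially. Suppose they hold before an iteration.

Two clusters with the same label and the same blocks $x_1,\dots,x_{q-1}$ differ in the last block. Their polynomials then differ at every nonzero point. So all clusters are $(q-1)$-isolated, and $j^*$ exists.

Suppose two clusters end the iteration with the same label and name. Then they had the same old label and the same blocks $x_1,\dots,x_{j^*}$, chose the same $i^*$, and have the same value at $z_{i^*}$. So they supplied the same string for $(j^*,i^*)$. This is impossible, because both won it. This proves the first statement.

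If $j^*\le1$, the groups do not change and the second statement persists. If $j^*\ge2$, some cluster $X$ is not $(j^*-1)$-isolated. For each of the $q^2$ points there is then another cluster that has the same label as $X$, the same first $j^*-1$ blocks, and the same value at that point. These clusters all belong to the new group of $X$. Their old names differ from that of $X$, so each of their polynomials agrees with that of $X$ in at most $q-1$ points. Hence there are at least $q^2/(q-1)>q$ of them.
\end{proof}

\begin{lemma}\label{lem:shorten}
\textsc{ShortenNames} makes at most $1+2\log b/\lambda$ iterations, and all strings it uses have $O(b)$ bits.
\end{lemma}

\begin{proof}
An iteration with $\beta=2\lambda$ is the last one. In any other iteration $L>2\lambda q\ge8q$, and the new length is at most
\[
3\beta\le3(L/q+1)\le4L/q\le L/\sqrt q .
\]
Since $L$ starts at $b$, there are at most $2\log b/\lambda$ such iterations.

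An iteration adds fewer than $q\beta$ bits to the label. Before the last iteration we have $q\beta\le L+q\le2L$, and the values of $L$ decrease geometrically. In the last iteration $q\beta=2\lambda q=O(b)$, because $q\le\max\{16,b^{1/4}\}$. So labels, and with them the strings $\sigma(j,i)$, have $O(b)$ bits.
\end{proof}

\begin{lemma}\label{lem:stage}
A stage takes $O(\frac{\log b}{\lambda}+\lambda)$ rounds. It either elects exactly one leader or produces a nonempty clustering of size $qs$.
\end{lemma}

\begin{proof}
\textsc{ShortenNames} takes $O(1+\log b/\lambda)$ rounds by Lemma~\ref{lem:shorten}. The names then have $6\lambda$ bits, so ClusterCount takes $12\lambda$ rounds.

If the labels are empty, every live node knows this, and there is only one group. Its first cluster is unique. Otherwise some group survives by Lemma~\ref{lem:invariant}. A node of rank $r$ in the cluster at position $\rho\le q$ takes the new rank $(\rho-1)s+r$. In one more round the new leader announces its ID on channel $g$.
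\end{proof}

\begin{lemma}\label{lem:smallest}
\textsc{ElectSmallest} elects exactly one leader in two rounds.
\end{lemma}

\begin{proof}
Member $j$ of a cluster listens and hears a transmission exactly when another cluster ID has the same first $j-1$ bits and has a $0$ where its own cluster ID has a $1$. Such a $j$ exists for every cluster except the one with the smallest ID.
\end{proof}

These lemmas combine as follows.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Correctness follows from Lemmas~\ref{lem:stage} and~\ref{lem:smallest}. Channel tuples and messages have $O(b)$ bits by Lemma~\ref{lem:shorten}.

Let $s_k$ and $\lambda_k$ be the values in stage $k=0,1,\dots$, so that $\log s_{k+1}=\log s_k+\lambda_k$. All stages have $s_k<b$, and the sum of the $\lambda_k$ telescopes to $O(\log b)$. Furthermore $\lambda_k\ge\frac15\log s_k$ and $\log s_1=4$. Hence $\log s_k\ge4\,(6/5)^{k-1}$ for $k\ge1$, and $\sum_k1/\lambda_k=O(1)$. By Lemma~\ref{lem:stage} the total number of rounds is
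\[
O\Big(\log b\cdot\sum_k\frac1{\lambda_k}+\sum_k\lambda_k\Big)=O(\log b).\qedhere
\]
\end{proof}

\section{Achieving the Optimal Bound for Any Number of Channels}\label{sec:rand}

In this section we prove Theorem~\ref{thm:main} by supplying \textsc{Elect} with IDs that are short enough for the available channels.

\subsection{Overview}

If $C<2^{12c}$, the classical $O(\log n)$ round algorithm for one channel already meets the claimed bound. Otherwise we set
\[
b=\min\{\lfloor(\log C)/c\rfloor,\ 12+\lceil\log n\rceil\}\ge12 .
\]
Algorithm \textsc{Resolve} first reduces the number of live nodes to $O(\log^2n)$. It then lets them draw random $b$-bit strings until some string is drawn only once. These two steps follow the plan of \cite{FNW}, and we include short proofs to be self-contained.

Both steps use a one-round operation KnockOut($p$). Each live node transmits on channel $1$ with probability $p$ and listens otherwise, and a listener retires unless it hears silence. At least one node always stays live. Let $\Lambda=\max\{6,(\gamma+2)\ln n\}$.

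\begin{algorithm}[htb!]
\caption{\textsc{Resolve}}
\begin{algorithmic}[1]
\State \Call{ThinOut}{} \Comment{at most $2\Lambda^2$ nodes stay live}
\State \Call{ChooseIDs}{} \Comment{the live nodes get distinct $b$-bit IDs}
\State run \textsc{Elect}; the elected node transmits on channel $1$
\Statex
\Procedure{ThinOut}{}
\State $K\gets n$
\While{$K>2\Lambda^2$}
  \State KnockOut($1/\sqrt K$); \ $K\gets\Lambda\sqrt K$
\EndWhile
\EndProcedure
\Statex
\Procedure{ChooseIDs}{}
\Loop
  \State each live node draws a uniform $b$-bit string and transmits on the channel it names
  \State nodes that were alone transmit on channel $1$; the others listen there
  \If{channel $1$ is not silent}
     \State the listeners retire; the others keep their strings as IDs; \Return
  \EndIf
  \State KnockOut($1/2$)
\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness Proof}

\begin{lemma}\label{lem:thin}
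\textsc{ThinOut} takes $O(\log\log n)$ rounds and, with high probability, leaves at most $2\Lambda^2$ live nodes.
\end{lemma}

\begin{proof}
Each round replaces $K/\Lambda^2$ by its square root, which gives the time bound. We show that $K$ remains an upper bound on the number $k$ of live nodes.

Suppose $k\le K$ before a round. If $k\le\Lambda\sqrt K$, there is nothing to prove. Otherwise the expected number of transmitters lies between $\Lambda$ and $\sqrt K$. The channel is silent with probability at most $e^{-\Lambda}$. By a Chernoff bound and $\Lambda\ge6$, more than $\Lambda\sqrt K$ nodes transmit with probability at most $2^{-\Lambda\sqrt K}\le e^{-\Lambda}$. A union bound over the rounds completes the proof.
\end{proof}

\begin{lemma}\label{lem:ids}
If \textsc{ChooseIDs} starts with at most $2\Lambda^2$ live nodes, then with high probability it returns within $O(\frac{\log n}{b}+\log\log n)$ rounds. When it returns, at least one node is live and the live nodes have distinct IDs.
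\end{lemma}

\begin{proof}
The second statement is immediate. Call an iteration \emph{bad} if it neither returns nor reduces the number $k$ of live nodes to at most $3k/4$. We claim that, whatever happened earlier, an iteration is bad with probability at most $2^{-b/2}$.

If $k\le2^{b/2}$, a fixed live node is alone except with probability $k/2^b\le2^{-b/2}$. If $k>2^{b/2}\ge64$, then in KnockOut($1/2$) between $1$ and $3k/4$ nodes transmit, except with probability $2^{-k}+e^{-k/8}\le1/k$. This proves the claim.

At most $G=\lceil\log_{4/3}(2\Lambda^2)\rceil=O(\log\log n)$ iterations can reduce $k$ by a factor $3/4$. If $G+r$ iterations pass without a return, then at least $r$ of them are bad. This has probability at most $2^{G+r}2^{-br/2}\le2^{G-br/4}$. It suffices to take $r=\lceil4(G+(\gamma+1)\log n)/b\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $2^{cb}\le C$, $b=O(\log n)$ and $b=\Omega(\min\{\log C,\log n\})$. The claim follows from Lemmas~\ref{lem:thin} and~\ref{lem:ids} and Theorem~\ref{thm:det}.
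\end{proof}

The matching lower bound is due to Newport. We give a short proof, which also prepares for the next section.

\begin{lemma}[\cite{Newport}]\label{lem:newport}
An algorithm that solves contention resolution within $T$ rounds with probability at least $1-1/n$ has $T=\Omega(\frac{\log n}{\log C}+\log\log n)$. A deterministic algorithm for IDs from a range of size $N$ needs $\Omega(\log\log N)$ rounds on any number of channels.
\end{lemma}

\begin{proof}
Take $m=\lfloor\sqrt n\rfloor$ nodes. By a union bound we can fix their coins so that the algorithm succeeds whenever exactly two of them are activated. For a deterministic algorithm take $m=N$.

We maintain a set $S$ of these nodes such that no pair from $S$ has succeeded yet, and the observations of a node in $S$ do not depend on which partner from $S$ is activated with it. If at least half of $S$ does not transmit in the next round, we keep that half. Otherwise we keep either the transmitters on the most popular channel, or one transmitter from each used channel other than channel $1$. The better choice keeps at least $\max\{|S|/(2C),\sqrt{|S|/2}-1\}$ nodes, and the second term is at least $|S|^{1/3}$ for $|S|\ge64$. So $|S|\ge2$ holds for $\Omega(\frac{\log m}{\log C}+\log\log m)$ rounds.
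\end{proof}

\section{The $\Omega(\log\log n)$ Round Lower Bound for Routing}\label{sec:LB}

We now turn to the optical model and prove Theorem~\ref{thm:LB}.

The plan is to find two processors with packets for the same destination that behave like twins. Wherever their calls meet, the calls collide. Everywhere else they reach disjoint sets of processors, neither of which contains the destination. Each source may control exponentially many helpers by round $t$. Choosing the meeting places one round at a time therefore costs a factor $2^{\Theta(t)}$ per round in the logarithm of the number of candidates, which leads only to $\sqrt{\log\log n}$. We choose the meeting places for all rounds together.

Fix the number of rounds $T\ge1$ and all coins, so that the algorithm is deterministic. The \emph{history} of a processor consists of its input and all its observations so far. A \emph{cell} is a pair $(t,x)$ of a round $t\le T$ and a processor $x$. Its \emph{receiver} is $x$, and its \emph{senders} are the processors that send to $x$ in round $t$.

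We also consider executions in which a set $J$ of cells is \emph{jammed}. In a jammed cell the receiver observes a collision and all senders fail, however many there are. A processor whose history could not occur without jamming stays silent.

\begin{lemma}\label{lem:growth}
Suppose that two executions differ in the histories of at most $s$ processors before some round, and that their jammed sets differ in at most $r$ cells of that round. Then they differ in the histories of at most $5s+2r$ processors after the round.
\end{lemma}

\begin{proof}
The outcome can differ only in the $r$ cells and in the at most $2s$ cells to which one of the $s$ processors sends in either execution. Such a cell may affect its receiver. Its senders other than the $s$ processors are the same in both executions. If there are two or more of them, they all fail in both. So each of these cells affects at most two further processors.
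\end{proof}

Until the proof of the theorem, fix a destination $d$, a \emph{pool} $U$ of $m$ other processors, and the inputs of all processors outside $U$. For $S\subseteq U$, let $E_J(S)$ be the execution with jammed set $J$ in which each member of $S$ holds one packet for $d$ and the rest of $U$ holds none. We write $E_J(u)$ for $E_J(\{u\})$.

Let $I_J^t(u)$ be the set of processors whose histories after round $t$ differ between $E_J(u)$ and $E_J(\emptyset)$. These sets grow with $t$, starting from $I_J^0(u)=\{u\}$. Lemma~\ref{lem:growth} gives $|I_J^t(u)|\le5^t$.

\begin{definition}
A candidate $u\in U$ \emph{supports} a cell of round $t$ under $J$ if, in $E_J(u)$, the cell has a sender from $I_J^{t-1}(u)$. The set $J$ is \emph{valid} for $u$ if $u$ supports every cell of $J$ under $J$. The \emph{potential} of $J$ is $\Phi(J)=\sum_{(t,x)\in J}17^{T-t}$.
\end{definition}

Whether $u$ supports a cell depends only on the jammed cells of earlier rounds. A valid set has at most $5^{t-1}$ cells in round $t$. Hence it satisfies $|J|\le5^T$ and $\Phi(J)\le17^T$.

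Jamming an additional cell can make later cells lose their support. The next lemma shows that the gain in potential outweighs these losses.

\begin{lemma}\label{lem:revise}
Let $J$ be valid for $u$, and let $u$ support a cell $z\notin J$ under $J$. Then there is a set $J'$ with $z\in J'\subseteq J\cup\{z\}$ that is valid for $u$ and has $\Phi(J')\ge\Phi(J)+1$.
\end{lemma}

\begin{proof}
Let $t$ be the round of $z$. Let $J'$ agree with $J\cup\{z\}$ in rounds up to $t$. For $\tau=t+1,\dots,T$ in turn, keep those cells of $J$ in round $\tau$ that $u$ supports under the part of $J'$ defined so far, and drop the others. Then $J'$ is valid for $u$. Let $r_\tau$ be the number of cells dropped in round $\tau$.

Let $\delta_\tau$ be the number of histories after round $\tau$ that differ between $E_J(u)$ and $E_{J'}(u)$, plus the number that differ between $E_J(\emptyset)$ and $E_{J'}(\emptyset)$. Lemma~\ref{lem:growth} gives $\delta_t\le4$, and $\delta_\tau\le5\delta_{\tau-1}+4r_\tau$ for $\tau>t$.

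A cell dropped in round $\tau$ had a sender $y\in I_J^{\tau-1}(u)$ in $E_J(u)$. If the history of $y$ after round $\tau-1$ were unchanged in both comparisons, then $y$ would still support the cell. Different cells of one round have different senders, so $r_\tau\le\delta_{\tau-1}$. It follows that $\delta_\tau\le9\delta_{\tau-1}$ and $r_\tau\le4\cdot9^{\tau-t-1}$. Therefore
\[
\Phi(J')-\Phi(J)\ \ge\ 17^{T-t}-\sum_{\tau=t+1}^T4\cdot9^{\tau-t-1}\,17^{T-\tau}\ \ge\ \tfrac12\,17^{T-t}\ >\ 0 .
\]
The claim follows because potentials are integers.
\end{proof}

We fix the parameters
\[
H=2\cdot5^T+2,\qquad \eta=(2H+3)^{-T-1},\qquad Q=2^{5^T}/\eta .
\]

\begin{lemma}\label{lem:extremal}
If $m\ge Q^{17^T+1}$, then there are a set $J$ of cells and a set $A\subseteq U$ with $|A|\ge1/\eta$ such that
\begin{enumerate}
\item $J$ is valid for every $u\in A$, and
\item every cell outside $J$ is supported under $J$ by at most $\eta|A|$ members of $A$.
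\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(J)$ be the set of candidates for which $J$ is valid. Choose $J$ to maximize $|A(J)|\,Q^{\Phi(J)}$, and let $A=A(J)$. The empty set has value $m$. So $A$ is nonempty, $\Phi(J)\le17^T$, and $|A|\ge m/Q^{17^T}\ge Q\ge1/\eta$.

Suppose that a cell $z\notin J$ is supported by more than $\eta|A|$ members of $A$. Lemma~\ref{lem:revise} gives each of them a set $J'$, and there are at most $2^{|J|}\le2^{5^T}$ possibilities for it. So some $J'$ with $\Phi(J')\ge\Phi(J)+1$ is valid for more than $|A|/Q$ candidates. This contradicts the choice of $J$.
\end{proof}

Fix such $J$ and $A$, and write $I^t(u)=I_J^t(u)$ and $I(u)=I^T(u)$. A cell is \emph{blocked} if it is in $J$ or has at least $H$ senders in $E_J(\emptyset)$. A blocked cell is a collision in every $E_J(u)$ as well.

A candidate $u$ \emph{touches} an unblocked cell of round $t$ if a member of $I^{t-1}(u)$ sends to it in $E_J(u)$ or in $E_J(\emptyset)$. An unblocked cell that $u$ does not touch has the same senders and messages in these two executions. A candidate touches at most $2\sum_{t\le T}5^{t-1}\le5^T$ cells.

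\begin{lemma}\label{lem:spread}
Every processor lies in $I(u)$, and every cell is touched by $u$, for at most a $\frac1{2H+3}$ fraction of the candidates $u\in A$.
\end{lemma}

\begin{proof}
Let $\pi_t=(2H+3)^t\eta$. We show by induction that every processor lies in $I^t(u)$ for at most a $\pi_t$ fraction of $A$. For $t=0$ this holds because $|A|\ge1/\eta$.

Consider an unblocked cell of round $t$. If $u$ touches it, then either $u$ supports it, or one of its fewer than $H$ senders in $E_J(\emptyset)$ lies in $I^{t-1}(u)$. So it is touched by at most a fraction $\eta+H\pi_{t-1}\le\pi_t$ of $A$.

A processor outside $I^{t-1}(u)$ can enter $I^t(u)$ only if $u$ touches the cell in which it receives or the cell to which it sends in $E_J(\emptyset)$. So it lies in $I^t(u)$ for at most a fraction $\pi_{t-1}+2(\eta+H\pi_{t-1})\le\pi_t$. Finally, $\pi_T=\frac1{2H+3}$.
\end{proof}

Call $u,v\in A$ \emph{compatible} if $I(u)$ and $I(v)$ are disjoint and no cell is touched by both. Compatible candidates provide the jamming for each other:

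\begin{lemma}\label{lem:twins}
Let $u,v\in A$ be compatible. In the real execution $E_\emptyset(\{u,v\})$, every processor outside $I(u)\cup I(v)$ has the same history as in $E_J(\emptyset)$.
\end{lemma}

\begin{proof}
Write $E_0,E_u,E_v,E_{uv}$ for $E_J(\emptyset),E_J(u),E_J(v),E_J(\{u,v\})$. We show by induction on the rounds that, in $E_{uv}$, the members of $I(u)$ have their histories from $E_u$, the members of $I(v)$ have theirs from $E_v$, and all other processors have theirs from $E_0$. This is true initially. Suppose it is true before round $t$, and let $z$ be a cell of that round.

If $z$ is blocked, it is a collision in all four executions. Indeed, it is either jammed or has at least $H-2\cdot5^T=2$ senders outside $I(u)\cup I(v)$.

Otherwise one of the two candidates, say $v$, does not touch $z$. Then $z$ has the same senders and messages in $E_v$ as in $E_0$. Before round $t$, the executions $E_{uv}$ and $E_u$ differ only at the members of $I^{t-1}(v)$. These act as in $E_v$ and $E_0$, respectively, and none of them sends to $z$. So $z$ also has the same senders and messages in $E_{uv}$ as in $E_u$.

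Let $y$ be the receiver or a sender of $z$ in $E_{uv}$. It observes at $z$ what it observes in $E_u$. If $y\in I(u)$, this is what we need. If $y\notin I(u)$, this is also its observation in $E_0$, and hence in $E_v$, which covers the other two cases. The induction is complete.

Since $J$ is valid for $u$ and for $v$, every cell of $J$ has in $E_{uv}$ a sender from $I(u)$ and a sender from $I(v)$. These are two different processors, so the cell is a collision even without jamming. Hence $E_{uv}$ coincides with $E_\emptyset(\{u,v\})$.
\end{proof}

\begin{lemma}\label{lem:pool}
If $m\ge Q^{17^T+1}$, then there is a pair $S\subseteq U$ such that $d$ does not name its sources correctly after the $T$ rounds of $E_\emptyset(S)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spread} we can choose $u\in A$ with $d\notin I(u)$. Discard every $v\in A$ for which $I(v)$ meets $I(u)\cup\{d\}$, or which touches a cell touched by $u$. There are at most $2\cdot5^T+1<H$ processors and cells to avoid. By Lemma~\ref{lem:spread} fewer than half of the candidates are discarded, and $u$ itself is among the discarded ones. As $|A|\ge4$, two different candidates $v$ and $w$ remain.

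By Lemma~\ref{lem:twins}, the history of $d$ is the same in $E_\emptyset(\{u,v\})$ as in $E_\emptyset(\{u,w\})$. So its answer is wrong in one of them.
\end{proof}

It remains to place many pools side by side.

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Let $T=\lfloor\frac17\log\log n\rfloor$ and $m=\lceil n^{0.1}\rceil$. We have $\log Q=O(5^T)$, so
\[
\log Q^{17^T+1}=O(85^T)=O(\log^{0.92}n).
\]
Thus Lemma~\ref{lem:pool} applies for all large $n$.

Form $r=\lfloor n/(m+1)\rfloor$ disjoint sets of processors, each consisting of a destination and a pool of size $m$. In each pool, independently, choose a uniformly random pair and give both of its members a packet for the destination of that pool. This defines a random $2$-relation.

Fix the coins of the algorithm, and let $X$ be the number of destinations that answer incorrectly after $T$ rounds. Whatever pairs are chosen in the other pools, Lemma~\ref{lem:pool} shows that a given destination is wrong with probability at least $1/m^2$. So $\mathbb E[X]\ge r/m^2$.

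Changing the pair in one pool changes at most four inputs. By Lemma~\ref{lem:growth} it changes at most $4\cdot5^T$ final histories, and it changes the correct answer of only one destination. So $X$ changes by at most $5^{T+1}$. McDiarmid's inequality \cite{McDiarmid} states that a function of $r$ independent variables, each of which can change it by at most $\Delta$, lies $a$ or more below its mean with probability at most $\exp(-2a^2/(r\Delta^2))$. Hence
\[
\Pr[X=0]\ \le\ \exp\Big(-\frac{2r}{m^4\,25^{T+1}}\Big)\ =\ \exp\big(-n^{0.5-o(1)}\big).
\]
This holds for every fixing of the coins, whether private or shared, and so it holds for the randomized algorithm.
\end{proof}

\end{document}
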